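# A one-page proof of the sharp sparsity bound for the Fast Johnson–Lindenstrauss transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fandina, Høgsgaard and Larsen determined how sparse the projection in the Fast Johnson–Lindenstrauss transform can be. We give a self-contained one-page proof of their main theorem. It applies a one-line inequality twice, once within a row and once across the rows. It needs no truncation and no tail inequality other than Markov's. It also removes their assumption that the dimension is at most the number of points. Separately, we give a short proof of their matching lower bound.

## 1. Introduction

We write $|v|$ for the Euclidean norm of a vector and $\|X\|_r=(\mathbb E|X|^r)^{1/r}$ for a random variable.

Let $d$ be a power of two and let $0<q\le 1$. The Fast Johnson–Lindenstrauss transform is the $k\times d$ matrix
$$A=k^{-1/2}PHD.$$
Here $D$ is a diagonal matrix of uniform random signs and $H$ is the normalized $d\times d$ Walsh–Hadamard matrix. The entries of $P$ are $P_{ij}=q^{-1/2}b_{ij}g_{ij}$, where $b_{ij}$ is Bernoulli$(q)$ and $g_{ij}$ is standard Gaussian. All these random variables are independent. Computing $Ax$ takes expected time $O(d\ln d+kdq)$, so one wants $q$ small. Put
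$$Q(t)=\min\left\{\varepsilon,\ \frac td\max\left\{1,\frac{\varepsilon t}{\ln(1/\varepsilon)}\right\}\right\}.$$

### Previous results

Consider $n$ points, with $k=\Theta(\varepsilon^{-2}\ln n)$ and $k\le d\le n$. Ailon and Chazelle [AC] introduced the transform. They showed that $q=O(\ln^2 n/d)$ suffices to preserve all distances within a factor $1\pm\varepsilon$.

The main theorem of Fandina, Høgsgaard and Larsen [FHL, Theorem 1] is that $q=O(Q(\ln n))$ suffices, with success probability $1-1/n$. They also show that failure probability $\delta$ on every fixed vector requires $q=\Omega(Q(\ln(1/\delta)))$ when $k=\Theta(\varepsilon^{-2}\ln(1/\delta))$ [FHL, Theorem 2].

Smola [S, Table 1] recently rederived the upper bound with explicit constants, also for rows with a fixed number of nonzero entries. For $N$ vectors and failure probability $\delta$, his parameters are $k=12\varepsilon^{-2}\ln(4N/\delta)$ and
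$$dq=2\ln\frac{8dN}{\delta}\cdot\max\left\{8,\frac{2\varepsilon\ln(4kN/\delta)}{\ln(1+1/\varepsilon)}\right\},\tag{1}$$
with a further branch $q\ge\varepsilon/(1+\varepsilon)$. Garivier and Pilliat [GP] give an elementary analysis of $P$, but lose either powers of $1/\varepsilon$ in $q$ or logarithmic factors in $k$.

### What is new

Our main contribution is the short proof of the following theorem.

**Theorem 1.** *Let $0<\varepsilon<1$ and let $p\ge2$ be an even integer. Suppose that $72p/\varepsilon^2\le k\le d$ and*
$$q\ \ge\ \min\left\{\varepsilon,\ \frac{6p}{d}\max\left\{1,\frac{\varepsilon p}{\ln(1/\varepsilon)}\right\}\right\}.\tag{2}$$
*Then every unit vector $x\in\mathbb R^d$ satisfies*
$$\mathbb P\left(\big||Ax|^2-1\big|>\varepsilon\right)\le 2^{1-p}.$$
*The same holds if the $g_{ij}$ are uniform signs.*

**Corollary 2** (the main theorem of [FHL], without the assumption $d\le n$). *Let $n\ge2$ and $0<\varepsilon<1$. There are $k=\Theta(\varepsilon^{-2}\ln n)$ and $q=O(Q(\ln n))$ such that the following holds whenever $k\le d$. For any $n$ points in $\mathbb R^d$, with probability at least $1-1/n$, the map $A$ preserves all pairwise distances within a factor $1\pm\varepsilon$.*

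*Proof.* Let $p$ be the least even integer with $2^p\ge n^3$. Take $k=\lceil72p/\varepsilon^2\rceil$ and equality in (2). Apply Theorem 1 to the normalized differences of the points. The total failure probability is at most $\binom n2\cdot2n^{-3}\le1/n$. ∎

Unlike (1), condition (2) contains neither $\ln d$ nor $\ln k$. With $p\asymp\ln(1/\delta)$, it therefore matches the lower bound however large $d$ is compared with $1/\delta$.

Section 2 is the entire proof of Theorem 1. Section 3 compares it with earlier arguments. Section 4 reproves the lower bound and is independent of the rest.

## 2. Proof of Theorem 1

We use two classical facts, each of them twice.

**Lemma A.** *Let $\xi\in\mathbb R^d$ have independent coordinates, all standard Gaussian or all uniform signs. For $v\in\mathbb R^d$ and an integer $r\ge1$,*
$$\mathbb E\langle\xi,v\rangle^{2r+2}\le3^r\,r!\,|v|^{2r+2}.$$

*Proof.* For Gaussians the left side is $3\cdot5\cdots(2r+1)\,|v|^{2r+2}$, and $2i+1\le3i$ for $i\ge1$. For signs, expand the power. Only monomials with all exponents even contribute, and the even moments of a sign are at most those of a Gaussian. ∎

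**Lemma B.** *Let $S=\sum_iX_i$ be a finite sum of independent nonnegative variables with finite moments, and let $(X_i')$ be an independent copy of $(X_i)$. If a polynomial $f$ is nondecreasing on $[0,\infty)$, then*
$$\mathbb E[Sf(S)]\le\sum_i\mathbb E[X_i'f(S+X_i')].$$

*Proof.* Swapping $X_i$ and $X_i'$ gives $\mathbb E[X_if(S)]=\mathbb E[X_i'f(S-X_i+X_i')]\le\mathbb E[X_i'f(S+X_i')]$. Sum over $i$. ∎

**Step 1: the signs.** Consider the unit vector $u=HDx$, and put
$$a=\frac1q\Big(\sum_ju_j^{2p+2}\Big)^{1/p}.$$
Each $u_j$ is the inner product of the diagonal of $D$ with a fixed vector of length $d^{-1/2}$. So Lemma A gives
$$\mathbb Ea^p\le q^{-p}\cdot d\cdot3^pp!\,d^{-p-1}\le\left(\frac{3p}{dq}\right)^p.$$
By Markov's inequality, $a\le6p/(dq)$ except with probability at most $2^{-p}$. Fix such a $D$ from now on. By (2), and because $d\varepsilon\ge6p$,
$$a\le1,\qquad\text{and}\qquad\text{either }\ q\ge\varepsilon\ \text{ or }\ pa\le\frac1\varepsilon\ln\frac1\varepsilon.\tag{3}$$

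**Step 2: one row.** Given the $b_{1j}$, the coordinate $(Pu)_1$ has mean zero and variance $W=\sum_jb_{1j}u_j^2/q$. Note that $\mathbb EW=1$. Choose an independent index $J$ with $\mathbb P(J=j)=u_j^2$, and put $V=u_J^2/q$. Then $\|V\|_p=a$.

For an integer $1\le r<p$, Lemma B with $f(s)=s^r$ gives
$$\mathbb EW^{r+1}\le\sum_ju_j^2\,\mathbb E(W+u_j^2/q)^r=\mathbb E(W+V)^r.$$
Put $w=\|W\|_{r+1}$. Taking $r$-th roots gives $w^{1+1/r}\le\|W\|_r+\|V\|_r\le w+a$. Since $w^{1/r}\ge1+(\ln w)/r$, we obtain
$$w\ln w\le ra.\tag{4}$$

We now use each half of (3) once.

- We have $w-1\le w\ln w\le r$, so $w\le r+1\le2^r$.
- We have $w\le1/\varepsilon$. Indeed, either $W\le1/q\le1/\varepsilon$ always, or $w\ln w\le\frac1\varepsilon\ln\frac1\varepsilon$.

Hence $\mathbb EW^{r+1}=w^2w^{r-1}\le4^r\varepsilon^{1-r}$. Apply Lemma A conditionally on the $b_{1j}$. Any variable $Y$ distributed as $(Pu)_1^2$ then satisfies
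$$\mathbb EY=1,\qquad\mathbb EY^{r+1}\le\varepsilon\,r!\,(12/\varepsilon)^r\quad(1\le r<p).\tag{5}$$

**Step 3: all rows.** The variable $S=|Pu|^2=k|Ax|^2$ is a sum of $k$ independent copies of $Y$. Put $Z=S-k$ and $M=\|Z\|_p$, and take $Y$ independent of $S$. Since $p$ is even, $f(s)=(s-k)^{p-1}$ is increasing. Lemma B and $\mathbb EY=1$ give
$$
\begin{aligned}
M^p=\mathbb E[Sf(S)]-k\,\mathbb Ef(S)
&\le k\,\mathbb E\big[Y\big((Z+Y)^{p-1}-Z^{p-1}\big)\big]\\
&=k\sum_{r=1}^{p-1}\binom{p-1}{r}\,\mathbb EY^{r+1}\;\mathbb EZ^{p-1-r}.
\end{aligned}
$$
Suppose that $M>\varepsilon k/2$, so that $M>36p/\varepsilon$. Use (5), $\binom{p-1}r\le p^r/r!$ and $\mathbb EZ^{p-1-r}\le M^{p-1-r}$, and divide by $M^{p-1}$:
$$M\le\varepsilon k\sum_{r=1}^{p-1}\left(\frac{12p}{\varepsilon M}\right)^r\le\varepsilon k\sum_{r\ge1}3^{-r}=\frac{\varepsilon k}2.$$
This is a contradiction, so $M\le\varepsilon k/2$. Markov's inequality gives $\mathbb P(|Z|>\varepsilon k)\le2^{-p}$. Adding the exceptional probability from Step 1 proves the theorem. ∎

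## 3. Comparison and credit

Let $W_i$ be the conditional variance of row $i$. The proof in [FHL] has five components:

1. a tail bound for $\max_j|u_j|$;
2. a Chernoff bound for $\sum_iW_i$;
3. a Poisson-type tail bound for $\max_iW_i$;
4. two tail bounds for $\sum_iW_i^2$, each proved by a long dyadic decomposition;
5. Bernstein's inequality for weighted chi-square sums, applied separately in different ranges of $q$.

The analysis in [S] also starts from a bound on $\max_j|u_j|$ and conditions on the row supports. Our account of [S] rests on the statements and overview in its Section 1, and is not a line-by-line comparison. Its constant in $k$ is better than ours.

Arguments based on the exponential moment of a row face a common obstacle. They need $\mathbb Ee^{\lambda Y}$ at $\lambda\asymp\varepsilon$, but for Gaussian entries this is infinite once $\lambda\ge q/2$. The shortest repair we know uses three exponential estimates:

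- Hoeffding's inequality with a union bound over coordinates, to flatten $u$;
- Bennett's inequality with a union bound over rows, to ensure $W_i=O(1/\varepsilon)$;
- a two-sided Chernoff argument for the truncated rows.

The two union bounds introduce $\ln d$ and $\ln k$, both of which appear in (1).

Section 2 needs none of these estimates. The $p$-th moment of the sum involves only the first $p$ moments of a row, so nothing has to be truncated. Those moments are controlled by the single number $a$, so no maximum has to be bounded. The factor $\ln(1/\varepsilon)$ in the theorem comes from evaluating $w\ln w$ at $w=1/\varepsilon$.

The individual tools are known. Conditioning on the row supports goes back to [AC], and sparse sign matrices in this transform to Matoušek [M]. Ailon and Liberty [AL] measured flatness by a finite norm, namely $\ell_4$. Bounding one high moment is standard for sparse embeddings; see Kane and Nelson [KN].

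Lemma A is Khintchine's inequality for even moments. Lemma B is a form of the size-bias coupling for independent sums; see [AGK], which also surveys its use in concentration. Inequality (4) expresses the $r/\ln r$ growth familiar from Rosenthal's inequality [JSZ], which has a proof by the related zero-bias coupling [CRT].

## 4. The matching lower bound

In this section the $g_{ij}$ are Gaussian. We use the hard vector of [FHL] and their idea of making one row heavy. Our argument needs no concentration estimate for the other rows.

**Theorem 3** ([FHL, Theorem 2]). *Let $\kappa\ge1$, $0<\varepsilon\le1/8$, $L=\ln(1/\delta)\ge9$ and $k\le\kappa L/\varepsilon^2$. There is a unit vector $x$ such that*
$$\mathbb P\big(1-\varepsilon\le|Ax|\le1+\varepsilon\big)\ge1-\delta$$
*implies $q\ge c_\kappa Q(L)$, where $c_\kappa>0$ depends only on $\kappa$.*

*Proof.* Let $s$ be the largest power of two with $s\le\min\{d,L/2\}$. Put $m=d/s$ and $\mu=mq$. Either $m=1$ or $m<4d/L$.

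Take $x=s^{-1/2}(e_1+\dots+e_s)$. Since $H_d=H_m\otimes H_s$, the vector $Hx$ has $m$ coordinates equal to $m^{-1/2}$ and all others zero. The event $Dx=x$ has probability $2^{-s}\ge e^{-L/2}$. Conditionally on it, $k|Ax|^2$ is distributed as
$$S=\sum_{i=1}^kW_i\gamma_i^2,\qquad\mu W_i\sim\mathrm{Bin}(m,q),\quad\gamma_i\sim N(0,1),$$
with all variables independent. The hypothesis therefore gives
$$\mathbb P(S\notin I)\le e^{-L/2},\qquad I=[(1-\varepsilon)^2k,\,(1+\varepsilon)^2k].\tag{6}$$

*Too few nonzero rows.* Let $T$ be the number of nonzero $W_i$. Since $\mathbb ET\le k\mu$, we have $T\le2k\mu$ with probability at least $1/2$. Fix such weights. Let $\gamma\in\mathbb R^T$ collect the Gaussians with nonzero weight. Let $F$ be the set of its values for which $S\notin I$, and put $\phi=\mathbb P(\gamma\in F)$.

Set $\sigma=\sqrt{1-4\varepsilon}$. The intervals $I$ and $\sigma^2I$ are disjoint, so at least one of $\gamma$ and $\sigma\gamma$ lies in $F$. Let $\rho$ be the density of the law of $\sigma\gamma$ with respect to that of $\gamma$. A Gaussian integral gives
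$$\mathbb E\rho(\gamma)^2=\big(\sigma^2(2-\sigma^2)\big)^{-T/2}=(1-16\varepsilon^2)^{-T/2}\le e^{16\varepsilon^2T}\le e^{32\kappa L\mu}.$$
By Cauchy–Schwarz,
$$1\le\phi+\mathbb E[\rho(\gamma)\mathbf 1_F(\gamma)]\le2\sqrt{\phi\,e^{32\kappa L\mu}}.$$
This also holds when $T=0$, since then $\phi=1$. Averaging over the weights gives
$$\mathbb P(S\notin I)\ge\tfrac18e^{-32\kappa L\mu}\ge e^{-L/4-32\kappa L\mu}.$$
Comparing with (6), we obtain
$$\mu\ge\frac1{128\kappa}.\tag{7}$$

*One heavy row.* Put $h=128\kappa/\varepsilon$. If $q>1/h$ we are done, because $Q(L)\le\varepsilon$. Otherwise $1\le h\mu\le m$, using (7). So $t=\lceil h\mu\rceil$ satisfies $t\le\min\{m,2h\mu\}$, and
$$\mathbb P(W_1\ge h)\ge\binom mtq^t(1-q)^m\ge(\mu/t)^te^{-2\mu}\ge(2h)^{-2h\mu}e^{-2\mu}\ge h^{-3h\mu}.$$

Fix all variables except $\gamma_1$, with $W_1\ge h$. The event $S\in I$ confines $\gamma_1^2$ to an interval of length at most $4\varepsilon k/h\le L/32$. The density of $\gamma_1^2$ is decreasing on $(0,\infty)$, so the conditional probability of $S\notin I$ is at least
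$$\mathbb P(\gamma_1^2>L/32)\ge\tfrac14e^{-L/32}\ge e^{-L/4}.$$
Here we used $\mathbb P(|\gamma_1|>y)\ge\sqrt{2/\pi}\,e^{-(y+1)^2/2}\ge\frac14e^{-y^2}$ for $y\ge0$.

Now (6) gives $h^{-3h\mu}\le e^{-L/4}$, that is, $\mu\ge L/(12h\ln h)$. Together with (7), this yields
$$mq\ge c'_\kappa\max\left\{1,\frac{\varepsilon L}{\ln(1/\varepsilon)}\right\}$$
for some $c'_\kappa>0$ depending only on $\kappa$. If $m=1$, then $q\ge c'_\kappa\ge c'_\kappa Q(L)$. Otherwise $m<4d/L$, and $q\ge c'_\kappa Q(L)/4$. ∎
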